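\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\BB{{\mathbb B}}
\def\eps{\varepsilon}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\KK{{\mathcal K}}
\numberwithin{equation}{section}

\begin{document}

\title[Microlocal Propagation of Singularities]
{Microlocal Propagation of Singularities for Stochastic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic wave equation, wave front set, law of the iterated logarithm, fast points, wave packets}
\subjclass[2020]{60H15, 60G17, 35A18}

\begin{abstract}
We define a wave front set for the singularities associated with the law of the iterated logarithm, and prove that it propagates along the null bicharacteristics of the principal symbol. The results apply to smooth wave operators with additive noise in every dimension, and to the nonlinear wave equation with multiplicative noise in dimensions one, two and three. For singularities of maximal order we obtain a sharp propagation law that holds on all light rays simultaneously, the Hausdorff dimension of the rays of each strength, and a characterization of the sets of singular times on a ray.
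\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the stochastic wave equation in $d\ge1$ spatial dimensions
\begin{equation}\label{SWE}
\begin{cases}
Pu=g\,\dot W+f,\qquad 0\le t\le T,\ x\in\R^d,\\
u(0,\cdot)=\partial_tu(0,\cdot)=0,
\end{cases}
\qquad P=\partial_t^2-\nabla\cdot a\nabla+c\,\partial_t+b\cdot\nabla+c_0 .
\end{equation}
The coefficients of $P$ are smooth functions of $(t,x)$, and $f,g$ are adapted H\"older continuous random fields. The Gaussian noise $\dot W$ is white in time. Its spatial covariance is a multiple of $|x-y|^{-\beta}$ with $0<\beta<d$, or is $\delta_0(x-y)$, a case we label $\beta=d$. The principal example is
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u=\sigma(u)\dot W+\sigma_0(u),\qquad d\le3,
\end{equation}
with Lipschitz $\sigma$ and $\sigma_0$. We introduce a wave front set for the random singularities of $u$ and determine how it propagates.

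The singularities in question are the points where the law of the iterated logarithm (LIL) fails. The strongest of them are the fast points, where the factor $\sqrt{\log\log}$ must be replaced by $\sqrt{\log}$. Orey and Taylor \cite{OT} computed the dimension of the fast points of Brownian motion. Walsh \cite{W82,W86} discovered that singularities of the Brownian sheet, and of the wave equation with space-time white noise, travel along characteristics. This was extended to nonlinear equations with white noise by Carmona and Nualart \cite{CN}, to the semi-fractional sheet by Blath and Martin \cite{BM}, to additive colored noise by Lee and Xiao \cite{LX}, and to the damped Klein--Gordon equation by Chen and Lee \cite{CL}. These theorems concern one spatial dimension, and characteristics selected using only the past of the noise.

Lee and Xiao ask about nonlinear equations with colored noise and about two spatial dimensions. Chen and Lee \cite[Section 1.2]{CL} ask for the general principle: a strictly pointwise wave front set for these singularities, whose propagation is governed by the principal symbol as in H\"ormander's theorem \cite{H}. The classical wave front set, studied for stochastic equations in \cite{A}, cannot serve, since it is closed and the exceptional points are dense.

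We construct such a set by testing $u$ against wave packets that have thickness $\eps^2$ in a direction $\xi$ and width $\eps$ in the other directions. A point $(t,x,\xi)$ is \emph{singular} if the normalized coefficients are not $O(\sqrt{\log\log(1/\eps)})$. Their size relative to $\sqrt{\log(1/\eps^2)}$ is the \emph{strength} $S(t,x,\xi)$, and the point is \emph{fast} if $S>0$. For the wave equation with $d=1$, this recovers exactly the two-sided fast points of the characteristic increments. For \eqref{NLW}, our main result states that almost surely, on \emph{every} light ray,
\begin{equation}\label{law}
\big|S(t,x+t\omega,\omega)-S(s,x+s\omega,\omega)\big|^2\le d\int_s^t\sigma\big(u(r,x+r\omega)\big)^2\,dr .
\end{equation}
Thus every fast point propagates for a positive time, both forward and backward. The constant $d$ is sharp. Suppose that $\sigma$ does not vanish. Then the rays whose squared strength is $\alpha$ times the integral of $\sigma(u)^2$ form a set of dimension $2(d-\alpha)$ in the contact metric. Apart from a set of smaller dimension, they are fast throughout any given compact subinterval of $(0,T]$. Nevertheless, every open set of times is the exact set of fast times of some ray. On a ray selected from the past, all singularities persist, as in Walsh's theorem.

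The packets are those of Smith \cite{S} and Cand\`es and Demanet \cite{CD}; Cand\`es and Donoho \cite{CDo} used them to describe the classical wave front set. Their transport is computed as for Gaussian beams \cite{R} and short pulses \cite{AR}. We freeze the noise coefficient along a ray, in the spirit of the one-dimensional local linearizations in \cite{HOO,LW}. Functional laws at fast points of Brownian motion appear in \cite{DM,KPX}. Our lower bound uses random shifts and truncated second moments, as in the theory of multiplicative chaos \cite{Sh,B}, and the codimension argument of Taylor \cite{T}.

Section 2 constructs the packets. Sections 3 and 4 prove the upper and lower halves of a functional law of the logarithm that holds on all rays simultaneously. Section 5 defines the singularities and proves the main results, Theorems \ref{main} and \ref{past}.

Some questions remain. We do not treat noise that is colored in time. For nonlinear equations with variable coefficients or with $d\ge4$, the results apply to any solution satisfying Assumption (A) below, but we do not construct one. For $d\ge2$, our statements concern wave packets and not increments at a point.

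\section{Wave Packets Along Light Rays}

The coefficients of $P$ are real, and bounded together with all their derivatives. The matrix $a$ is symmetric and uniformly positive definite. The noise is real, is a martingale measure for a filtration $(\mathscr F_t)$ satisfying the usual conditions, has increments independent of the past, and satisfies
\[
\E\big[W(\phi)\overline{W(\psi)}\big]=\int_0^T\langle\phi(t),\psi(t)\rangle_\HH\,dt,\qquad
\langle\phi,\psi\rangle_\HH=\frac1{(2\pi)^d}\int|\zeta|^{\beta-d}\,\widehat\phi(\zeta)\overline{\widehat\psi(\zeta)}\,d\zeta .
\]
Stochastic integrals are those of \cite{W86,D}. Since the covariance is nonnegative, $|\phi|\le\psi$ implies $\|\phi\|_\HH\le\|\psi\|_\HH$. We write $(\cdot,\cdot)$ for the bilinear pairing of distributions with test functions.

\medskip\noindent\textbf{Assumption (A).} The real adapted fields $f,g$ are locally H\"older continuous in $(t,x)$ of some order $\gamma\in(0,1)$. They are locally $C^\kappa$ in $x$, uniformly in $t$, for some non-integer
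\[
\kappa>\max\{0,(d-1-\beta)/4\}.
\]
The real adapted process $u$ has paths in $C^1([0,T];\mathscr D'(\R^d))$ and satisfies \eqref{SWE}, integrated in time, against each test function.
\medskip

This holds for $g=1$, $f=0$, with any $P$, $d$ and $\beta$. It also holds for \eqref{NLW} if $\beta<\min(2,d)$ or $\beta=d=1$. Indeed, the mild solution is then locally H\"older continuous of every order less than $(2-\beta)/2$; see \cite{W86,MS,DS} and \cite[Section 2.1]{DS15}. It satisfies the weak equation by the stochastic Fubini theorem. Finally, $(2-\beta)/2>(d-1-\beta)/4$ is equivalent to $\beta<5-d$.

Let $H(t,x,\xi)=(a(t,x)\xi\cdot\xi)^{1/2}$ and $\Sigma=\R^d\times S^{d-1}$. The \emph{ray} $\rho=(x,\omega)\in\Sigma$ is the solution of
\[
\dot x=\nabla_\xi H,\qquad\dot\xi=-\nabla_xH,\qquad(x(0),\xi(0))=(x,\omega).
\]
Up to multiplication of the covector by a nonzero real number, the curves $(t,x(t);-H,\xi(t))$ are all the null bicharacteristics of $P$. All balls $\BB(\rho,r)$ and dimensions in $\Sigma$ refer to the quasi-metric
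\[
\varrho(\rho,\rho')=|x-x'|+|\omega-\omega'|+|\omega\cdot(x-x')|^{1/2}.
\]
It is equivalent to the contact metric of $\Sigma$ \cite[Lemma 2.1]{HPR}. Small balls have volume comparable to $r^{2d}$. For $d=1$, dimensions are twice the Euclidean ones.

Let $\PP_K$ be the space of Schwartz functions $\Psi(\theta,z)$ on $\R\times\R^d$ whose Fourier transform $\widetilde\Psi(k,z)$ in $\theta$ vanishes unless $1/K\le k\le K$. The elements of $\PP=\bigcup_K\PP_K$ are called \emph{profiles}. A family of profiles is \emph{bounded} if it lies in one $\PP_K$ and is bounded in each Schwartz norm $\|\cdot\|_{(m)}$. A linear estimate that is uniform on bounded families holds on each $\PP_K$ with a factor $\|\Psi\|_{(m)}$, for some $m$. For $x\in\R^d$, $\xi\neq0$ and $0<\eps\le1/2$, define the \emph{packet}
\[
\Psi_\eps(y)=\Psi^{x,\xi}_\eps(y)=\eps^{\beta-(3d+1)/2}\,\Psi\Big(\frac{\xi\cdot(y-x)}{\eps^2},\frac{y-x}\eps\Big),
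\]
and the semi-inner product, with seminorm $\|\cdot\|_\xi$,
\[
\langle\Psi,\Phi\rangle_\xi=\frac{|\xi|^{\beta-d}}{2\pi}\int_0^\infty\!\!\int_{\R^d}k^{\beta-d}\,\widetilde\Psi(k,z)\overline{\widetilde\Phi(k,z)}\,\delta_0(\xi\cdot z)\,dz\,dk .
\]
With all functions evaluated along the ray, define $w=w_\rho>0$ by
\[
w_\rho(t)^2=|\xi(t)|^{\beta-d}\,\frac{H(0)}{H(t)}\exp\int_0^t\Big(c-\frac{b\cdot\xi}H\Big)ds .
\]
For $P=\partial_t^2-\Delta$, the rays are $(x+t\omega,\omega)$ and $w=1$.

Estimates below are uniform for $t\le T$, for profiles in bounded families, and for $\rho$ and $(x,\xi)$ in compact sets. \emph{Negligible} means $O(\eps^N)$ for every $N$. We let $P^*$ be the formal adjoint of $P$.

\begin{proposition}\label{transport}
There are linear bijections $\Psi\mapsto\Psi^\rho(t)$ of each $\PP_K$, smooth in $(t,\rho)$ and equal to the identity at $t=0$, with the following properties. They and their inverses preserve bounded families, they commute with the dilations $\Psi\mapsto\Psi(\theta/r^2,z/r)$, and
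\begin{equation}\label{unit}
\langle\Psi^\rho(t),\Phi^\rho(t)\rangle_{\xi(t)}=w_\rho(t)^2\langle\Psi,\Phi\rangle_\omega .
\end{equation}
The function $V=V^\rho_\eps(t,y;\Psi)=(\Psi^\rho(t))^{x(t),\xi(t)}_\eps(y)$ satisfies
\begin{equation}\label{beam}
P^*V=\eps^{-1}(E_1)_\eps,\qquad \partial_tV-cV=-\eps^{-2}H\,(\partial_\theta\Psi^\rho(t))_\eps+\eps^{-1}(E_2)_\eps,
\end{equation}
where the packets are based at $(x(t),\xi(t))$ and the profiles $E_1,E_2$ stay in a bounded family.
\end{proposition}

\begin{proof}
Since $\xi\cdot\dot x=H$, the derivatives $\partial_t$ and $\nabla_y$ act on the profile of a packet based at $(x(t),\xi(t))$ as
\[
-\eps^{-2}H\partial_\theta+\eps^{-1}X+\partial_t\quad\text{and}\quad\eps^{-2}\xi\,\partial_\theta+\eps^{-1}\nabla_z,\qquad X=(\dot\xi\cdot z)\partial_\theta-\dot x\cdot\nabla_z .
\]
This gives the second identity in \eqref{beam}. Substitute these expressions in $P^*$ and expand the coefficients at $y=x(t)+\eps z$ by Taylor's formula. The terms of order $\eps^{-4}$ cancel because $H^2=a\xi\cdot\xi$. The coefficient of $\eps^{-3}$ is
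\[
-2H\partial_\theta X-2H(z\cdot\nabla_xH)\partial_\theta^2-2(a\xi\cdot\nabla_z)\partial_\theta,
\]
which vanishes because $\dot\xi=-\nabla_xH$ and $H\dot x=a\xi$. The coefficient of $\eps^{-2}$ is
\begin{align*}
\mathcal L&=-2H\partial_\theta\partial_t+Q+(cH-b\cdot\xi-\dot H)\partial_\theta,\\
Q&=X^2-\tfrac12\big[(z\cdot\nabla_x)^2(a\xi\cdot\xi)\big]\partial_\theta^2-(2Y+\operatorname{div}Y)\partial_\theta-\nabla_z\cdot a\nabla_z,
\end{align*}
where $Y=[(z\cdot\nabla_x)a\xi]\cdot\nabla_z$. What remains is $\eps^{-1}$ times a differential operator whose coefficients do not depend on $\theta$ and, with their derivatives, grow polynomially in $z$, uniformly in $\eps$. So \eqref{beam} holds if $\Psi^\rho$ solves $\mathcal L\Psi^\rho=0$.

Take the Fourier transform in $\theta$ and rescale $z$ by $\sqrt k$. Then $Q$ becomes $kQ_1$, where $Q_1$ is the Weyl quantization of a real quadratic form that does not depend on $k$. The equation becomes
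\[
\partial_t\widetilde\Psi=-\frac i{2H}Q_1\widetilde\Psi+\frac{cH-b\cdot\xi-\dot H}{2H}\widetilde\Psi .
\]
Up to a scalar factor, its propagator is a metaplectic operator \cite[Chapter 4]{F}. Such operators are unitary on $L^2$ and are automorphisms of Schwartz space, and they depend smoothly there on $(t,\rho)$. Every term of $\mathcal L$ has the same homogeneity under the dilations. This proves everything except \eqref{unit}.

The commutators of $-2H\partial_\theta\partial_t$, $X^2$, $-2Y\partial_\theta$ and $-\nabla_z\cdot a\nabla_z$ with the function $\xi(t)\cdot z$ are
\[
-2H(\dot\xi\cdot z)\partial_\theta,\qquad-2HX,\qquad4H(\dot\xi\cdot z)\partial_\theta,\qquad-2H\dot x\cdot\nabla_z .
\]
Their sum is zero, so multiplication by $e^{ir\xi(t)\cdot z}$ maps solutions to solutions. For fixed $k$, the $L^2(dz)$ inner product of two solutions is multiplied between times $0$ and $t$ by $|\xi(t)|^{d-\beta}w(t)^2$. Apply this to $e^{ir\xi\cdot z}\Psi^\rho$ and $\Phi^\rho$, and integrate in $r$ and $k$ to get \eqref{unit}.
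\end{proof}

The next lemma is the only place where the value of $\kappa$ matters.

\begin{lemma}\label{packets}
The following hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] $\langle\Psi^{x,\xi}_\eps,\Phi^{x,\xi}_\eps\rangle_\HH\to\langle\Psi,\Phi\rangle_\xi$.
\item[(ii)] There is $\delta_1>0$ such that, for all $G\in C^\kappa(\R^d)$,
\[
\|(G-G(x))\Psi^{x,\xi}_\eps\|_\HH+|(G,\Psi^{x,\xi}_\eps)|\le C\eps^{\delta_1}\|G\|_{C^\kappa}.
\]
\item[(iii)] Let $\psi=\Psi_\eps^{x,\xi}$, $\psi'=\Phi_{\eps'}^{x',\xi'}$ and $\eps'\le\eps$. If $\xi\cdot\xi'>0$, then $\langle\psi,\overline{\psi'}\rangle_\HH=O(\eps'^N)$ for all $N$. The same bound holds for $\langle\psi,\psi'\rangle_\HH$ if $\eps/\eps'$ exceeds a large enough constant, or if $\varrho((x,\xi/|\xi|),(x',\xi'/|\xi'|))\ge\eps^{1-\delta}$ for a fixed $\delta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\widehat\Psi$ is the Fourier transform in both variables, then
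\begin{equation}\label{FT}
\widehat{\Psi_\eps}(\zeta)=\frac{\eps^{\beta-(d+1)/2}}{2\pi}\,e^{-i\zeta\cdot x}\int\widehat\Psi\big(k,\eps\zeta-k\xi/\eps\big)\,dk .
\end{equation}
Hence, with $I$ the segment $\{k\xi/\eps^2:1/K\le k\le K\}$,
\begin{equation}\label{loc}
|\widehat{\Psi_\eps}(\zeta)|\le C_N\,\eps^{\beta-(d-1)/2}\big(1+\eps\operatorname{dist}(\zeta,I)\big)^{-N}.
\end{equation}
The same applies to $(y-x)^j\Psi_\eps$ for every multi-index $j$, since this is again a packet.

(i). Write $\zeta=k_0\xi/\eps^2+\zeta'/\eps$ with $\zeta'\perp\xi$, and substitute $k=k_0-\eps r/|\xi|$ in \eqref{FT}. Then $\eps^{(d-1)/2-\beta}|\xi|e^{i\zeta\cdot x}\widehat{\Psi_\eps}(\zeta)$ converges to the Fourier transform at $(k_0,\zeta')$ of the restriction of $\Psi$ to $\R\times\xi^\perp$. Now use \eqref{loc}, dominated convergence and Plancherel's theorem.

(ii). Let $\|G\|_{C^\kappa}=1$. By \eqref{loc}, for a small $c_1>0$, the frequencies of $\Psi_\eps$ lie in $|\zeta|\ge2c_1\eps^{-2}$, up to a term that is negligible in every Schwartz norm. Let $G_\eps$ be a smooth truncation of $G$ to frequencies $|\zeta|\le c_1\eps^{-2}$, so that $\|G-G_\eps\|_\infty\le C\eps^{2\kappa}$. Then $(G_\eps,\Psi_\eps)$ is negligible and, up to negligible terms,
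\[
\|(G_\eps-G(x))\Psi_\eps\|_\HH\le C\eps^{d-\beta}\|(G_\eps-G(x))\Psi_\eps\|_{L^2}\le C\eps^{\min(\kappa,1)} .
\]
Next, $\|\Psi_\eps\|_{L^1}\le C\eps^{\beta-(d-1)/2}$ gives $|(G-G_\eps,\Psi_\eps)|\le C\eps^{2\kappa+\beta-(d-1)/2}$. The integral of $|\Psi_\eps|$ over a ball of radius $r$ is at most $C\eps^{\beta-(3d+1)/2}\min(r^d,\eps^2r^{d-1},\eps^{d+1})$. For $\beta<d$, splitting the Riesz kernel over dyadic shells therefore gives
\[
\|(G-G_\eps)\Psi_\eps\|_\HH^2\le C\eps^{4\kappa}\big\||\Psi_\eps|\big\|_\HH^2\le C\eps^{4\kappa}|\log\eps|\,(1+\eps^{\beta+1-d}).
\]
For $\beta=d$ this bound is immediate. All the exponents are positive by (A).

(iii). Put $\omega=\xi/|\xi|$ and $\omega'=\xi'/|\xi'|$. The frequency segments are far apart, and \eqref{loc} gives the result, in three cases: for the conjugate packet, for large $\eps/\eps'$, and for $|\omega-\omega'|\ge\eps^{1-\delta/2}$. In the remaining case, consider the plate
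\[
\{y:|y-x|\le\eps^{1-\delta/2},\ |\omega\cdot(y-x)|\le\eps^{2-\delta}\}
\]
and its analogue for $(x',\omega')$. They are disjoint, since otherwise $\varrho\le C\eps^{1-\delta/2}$. Each packet is negligible off its plate. By \eqref{loc}, the multiplier $|\zeta|^{\beta-d}$ may be smoothly cut off to $|\zeta|\asymp\eps^{-2}$. It then acts by convolution with a Schwartz kernel of width $\eps^2$, which preserves this localization.
\end{proof}

\begin{lemma}\label{cont}
The flow that the rays induce on $\Sigma$ is locally bi-Lipschitz for $\varrho$. If $\varrho(\rho,\rho')\le\eta\eps$ and $|\eps'/\eps-1|\le\eta\le1/2$, then $V^{\rho'}_{\eps'}(t)-V^\rho_\eps(t)$ is $\eta$ times a packet of scale $\eps$, based at $(x(t),\xi(t))$, whose profile stays in a bounded family.
\end{lemma}

\begin{proof}
Since $H$ is homogeneous of degree one in $\xi$, the flow preserves the form $\xi\cdot dx$. By Taylor's formula,
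\[
\xi(t)\cdot(x'(t)-x(t))=\omega\cdot(x'-x)+O(|\rho-\rho'|^2),
\]
which proves the first claim. As a packet of scale $\eps$ based at $(x(t),\xi(t))$, the function $V^{\rho'}_{\eps'}(t)$ has profile
\[
r^{\beta-(3d+1)/2}\,\Psi^{\rho'}\Big(t,\frac{\theta+p\cdot z+\theta_0}{r^2},\frac{z+z_0}r\Big).
\]
Here $r=\eps'/\eps$, and the three quantities $p=(\xi'(t)-\xi(t))/\eps$, $z_0=(x(t)-x'(t))/\eps$ and $\theta_0=\xi'(t)\cdot(x(t)-x'(t))/\eps^2$ are $O(\eta)$.
\end{proof}

\section{Simultaneous Law of the Logarithm: Upper Bound}

The \emph{packet coefficients} of $u$ are
\begin{equation}\label{U}
U_\eps(t,x,\xi;\Psi)=\big(\partial_tu(t),\Psi_\eps^{x,\xi}\big)+\eps^{-2}H(t,x,\xi)\big(u(t),(\partial_\theta\Psi)_\eps^{x,\xi}\big).
\end{equation}
Here $u$ is first multiplied by some $\chi\in C_c^\infty(\R^d)$ that equals $1$ near $x$. The choice of $\chi$ has a negligible effect. Replacing $\xi$ by $r\xi$, $r>0$, amounts to replacing $\Psi$ by $\Psi(r\theta,z)$. Along a ray we write
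\[
U^\rho_\eps(t;\Psi)=U_\eps(t,x(t),\xi(t);\Psi^\rho(t)),\qquad B^\rho_\eps(t;\Psi)=\int_0^t\!\!\int V^\rho_\eps\,dW,\qquad M^\rho_\eps(t;\Psi)=\int_0^t\!\!\int\chi gV^\rho_\eps\,dW,
\]
where $\chi=1$ near the ray. The process $W_t(\phi)=W(\mathbf 1_{[0,t]}\phi)$ is continuous with values in a separable Hilbert space $\mathcal X$ of tempered distributions. We take the version
\[
B^\rho_\eps(t;\Psi)=W_t(V(t))-\int_0^tW_s(\partial_sV)\,ds,
\]
and likewise for $M$. These versions are continuous in all parameters and linear in $\Psi$.

Put $\ell=\ell(\eps)=\log(1/\eps^2)$. Let $\KK(\rho)$ be the set of $\varphi\in L^2([0,T];\mathbb C)$ such that $t\mapsto\int_0^tw_\rho\varphi\,ds$ is a uniform limit point of $B^\rho_\eps(\cdot;\Psi)/\sqrt\ell$ as $\eps\to0$, for some $\Psi$ with $\|\Psi\|_\omega\le1$. Define the \emph{energy} of the ray by $e(\rho)=\sup\{\|\varphi\|_2^2:\varphi\in\KK(\rho)\}$.

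\begin{proposition}\label{UB}
\begin{enumerate}
\item[(i)] Almost surely, for all $\rho$ and $\Psi$, every sequence $\eps_j\to0$ has a subsequence along which, uniformly in $t$,
\[
\frac{B^\rho_\eps(t;\Psi)}{\sqrt\ell}\to\int_0^tw_\rho\varphi\,ds,\qquad\frac{U^\rho_\eps(t;\Psi)}{\sqrt\ell}\to\int_0^tg(s,x(s))\,w_\rho\varphi\,ds
\]
for some $\varphi\in L^2$. The first convergence always implies the second.
\item[(ii)] Let $F\subset\Sigma$ be compact, with upper box dimension at most $q$. Almost surely, $e\le q/2$ on $F$, and $\dim\{\rho\in F:e(\rho)>\alpha\}\le q-2\alpha$ for all $\alpha\in[0,q/2)$. In particular, $e\le d$ on $\Sigma$.
\item[(iii)] If $\rho$ is an $\mathscr F_{t_0}$-measurable random ray, then almost surely, for all $\Psi$,
\[
\sup_{t_0\le t\le T}|U^\rho_\eps(t;\Psi)-U^\rho_\eps(t_0;\Psi)|=O\big(\sqrt{\log\ell}\big).
\]
\end{enumerate}
\end{proposition}

The proof uses two lemmas. We write $\|G\|_T^2=\int_0^T\|G(t)\|_\HH^2dt$.

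\begin{lemma}\label{max}
Let $\Lambda$ be a subset of a Euclidean space that is covered by $e^L$ unit cubes, $L\ge1$. Let $G_v$, $v\in\Lambda$, be predictable integrands with $\|G_v\|_T\le\varsigma$ and $\|G_v-G_{v'}\|_T\le\varsigma|v-v'|^{\gamma'}$ a.s., where $\varsigma,\gamma'>0$ are constants. Then, for a continuous version,
\[
\P\bigg(\sup_{v,t}\Big|\int_0^t\!\!\int G_v\,dW\Big|>C\varsigma\sqrt L\bigg)\le e^{-2L},
\]
where $C$ depends only on $\gamma'$ and the dimension. Suppose that the integrals depend linearly and continuously on $\Psi\in\PP_{2K}$, and that the hypotheses hold with $\varsigma\|\Psi\|_{(m)}$ in place of $\varsigma$. Then the supremum may also be taken over $\Psi\in\PP_K$ with $\|\Psi\|_{(m')}\le1$, where $m'$ and $C$ now depend on $K$ and $m$ as well.
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality holds in $L^p$ with constant $C\sqrt p$. Together with Kolmogorov's chaining argument, it bounds the $L^p$ norm of the supremum over one cube by $C\varsigma\sqrt p$ for all $p\ge2$. Take $p=2L$, add the $p$-th powers over the cubes, and apply Markov's inequality.

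For the last claim, expand $\widetilde\Psi$ in Hermite functions. Multiply the expansion by a cutoff in $k$ that equals $1$ on $[1/K,K]$ and is supported in $[1/(2K),2K]$. This gives $\Psi=\sum c_j\Phi_j$, with fixed $\Phi_j\in\PP_{2K}$ and $|c_j|\,\|\Phi_j\|_{(m)}\le Cj^{-2}\|\Psi\|_{(m')}$. Apply Minkowski's inequality before Markov's.
\end{proof}

We mostly use this lemma as follows. Suppose that the integrands depend on $\eps$ and on parameters in a bounded set, with H\"older constants at most a power of $1/\eps$. Restrict to $2^{-n-1}\le\eps\le2^{-n}$, and magnify all parameters by $2^{Cn}$, so that $L\asymp n$. By the Borel--Cantelli lemma,
\begin{equation}\label{use}
\|G\|_T\le\varsigma\ \text{ for small }\eps\quad\Longrightarrow\quad\limsup_{\eps\to0}\ \ell^{-1/2}\sup\Big|\int_0^t\!\!\int G\,dW\Big|\le C\varsigma\quad\text{a.s.},
\end{equation}
with $C$ independent of $\varsigma$. By stopping, we may always assume here that the H\"older norms of $\chi g$ are bounded by a constant. The required H\"older dependence on $(\rho,\eps)$ then follows from Lemmas \ref{packets}(i), (ii) and \ref{cont}, because $\varrho(\rho,\rho')\le3|\rho-\rho'|^{1/2}$ for nearby rays. In particular, almost surely, $B$ and $M$ are $O(\sqrt\ell)$, uniformly on compact sets of rays and bounded families of profiles.

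\begin{lemma}\label{ident}
Let $\delta_2=\min(\delta_1,1/2)$. Almost surely, uniformly in $t$, on compact sets and on bounded families,
\[
U^\rho_\eps(t;\Psi)=M^\rho_\eps(t;\Psi)+O(\eps^{\delta_2}),\qquad\eps^{-2}\big(u(t),\Psi_\eps^{x,\xi}\big)=O(\sqrt\ell).
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\{(t,x):|x|\le r_0+\bar c\,(T-t)\}$, where $\bar c=\sup|\nabla_\xi H|$ and $r_0$ is arbitrary. A ray that is in $\mathcal C$ at some time was in $\mathcal C$ at all earlier times. Take $\chi=1$ near $\{|x|\le r_0+\bar cT\}$, and replace $u,f,g$ by $\chi u,\chi f,\chi g$. This adds the term $[P,\chi]u$ to the equation. Its pairing with a packet based in $\mathcal C$ is negligible.

Test the equation against $V=V^\rho_\eps$:
\[
(\partial_tu(t),V)-(u(t),\partial_tV-cV)=M^\rho_\eps(t;\Psi)+\int_0^t\big[(f,V)-(u,P^*V)\big]ds+O(\eps^N).
\]
By \eqref{beam} and Lemma \ref{packets}(ii),
\begin{equation}\label{duh}
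U^\rho_\eps(t;\Psi)=M^\rho_\eps(t;\Psi)+O(\eps^{\delta_1})+\eps^{-1}(u(t),(E_2)_\eps)-\eps^{-1}\int_0^t(u(s),(E_1)_\eps)\,ds .
\end{equation}

Suppose that $U_\eps(t,x,\xi;\Psi)=O(\eps^{-p})$, uniformly for $(t,x)\in\mathcal C$, for $\xi$ in compact sets, and on every bounded family. This is true for some random $p$, since $u$ and $\partial_tu$ now have finite order. The function $\Psi^\sharp(\theta,z)=\overline{\Psi(-\theta,z)}$ is a profile, and because $u$ is real,
\begin{equation}\label{two}
U_\eps(t,x,\xi;\Psi)-\overline{U_\eps(t,x,-\xi;\Psi^\sharp)}=2\eps^{-2}H\big(u(t),(\partial_\theta\Psi)^{x,\xi}_\eps\big).
\end{equation}
Since $\partial_\theta$ is invertible on $\PP_K$, it follows that $(u(t),\Psi_\eps)=O(\eps^{2-p})$ on every bounded family. So the last two terms of \eqref{duh} are $O(\eps^{1-p})$.

Up to the scaling of $\xi$, every $U_\eps(t,x,\xi;\Psi)$ is a coefficient along a ray, by Proposition \ref{transport}. Since $M=O(\sqrt\ell)$, we may replace $p$ by $\max(p-1,1/2)$. After finitely many steps $p=1/2$, and \eqref{duh} gives the first claim. Then $U_\eps=O(\sqrt\ell)$, and \eqref{two} gives the second.
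\end{proof}

\begin{proof}[Proof of Proposition \ref{UB}]
Let $\pi=(t_j)$ be a partition of $[0,T]$ with rational interior points and mesh $|\pi|$. Apply \eqref{use} to the integrands $V\mathbf 1_{[t_j,t_{j+1}]}$, whose norms are at most $C|\pi|^{1/2}$. This shows that $B^\rho_\eps/\sqrt\ell$ is equicontinuous in the limit $\eps\to0$, so convergent subsequences exist. Put
\[
I_\pi(\rho,\eps,\Psi)=\sum_j\frac{|B^\rho_\eps(t_{j+1};\Psi)-B^\rho_\eps(t_j;\Psi)|^2}{\int_{t_j}^{t_{j+1}}w_\rho^2\,ds},\qquad e^*(\rho)=\sup_{\pi,\ \|\Psi\|_\omega\le1}\ \limsup_{\eps\to0}\frac{I_\pi}\ell .
\]
If $e^*(\rho)<\infty$, then by F. Riesz's characterization of $H^1$, each limit point with $\|\Psi\|_\omega\le1$ has the form $\int_0^\cdot w\varphi$ with $\|\varphi\|_2^2\le e^*(\rho)$. We therefore prove (ii) for $e^*$.

Since $B=O(\sqrt\ell)$ on bounded families, we can restrict $\Psi$ in the definition of $e^*$ to a countable set that is dense in each $\PP_K$. Fix such a $\Psi$, a partition $\pi$, and rational $\alpha>0$ and $\eta\in(0,1/4)$. Put $F_\Psi=\{\rho\in F:\|\Psi\|_\omega\le1\}$. The increments in $I_\pi$ are independent complex Gaussian variables. By \eqref{unit} and Lemma \ref{packets}(i), (iii), the real and imaginary parts of the $j$-th increment have covariance matrix
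\[
\tfrac12\|\Psi\|_\omega^2\int_{t_j}^{t_{j+1}}w^2\,ds\cdot\mathrm{Id}+o(1).
\]
Hence $\P(I_\pi>\alpha\ell)\le\eps^{2\alpha-o(1)}$, uniformly on $F_\Psi$.

Let $\eps_n=(1+\eta)^{-n}$, and cover $F_\Psi$ by at most $\eps_n^{-q-o(1)}$ balls of radius $\eta\eps_n$ with centers in $F_\Psi$. Call a ball \emph{bad} if $I_\pi>\alpha\ell$ at its center, with $\eps=\eps_n$. The expected number of bad balls is at most $\eps_n^{2\alpha-q-o(1)}$. So the set of rays that lie in infinitely many bad balls almost surely has dimension at most $q-2\alpha$, and is empty if $2\alpha>q$. By Lemma \ref{cont} and \eqref{use}, for large $n$, the process $B$ changes by at most $C\eta\sqrt\ell$ as $\rho$ varies over one ball and $\eps$ varies over $[\eps_{n+1},\eps_n]$. Thus any $\rho\in F_\Psi$ with $\limsup I_\pi/\ell>\alpha$ lies in infinitely many bad balls when $\eta$ is small. Taking countable unions proves (ii). With $q=2d$ we also obtain the first convergence in (i).

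For the second, the difference
\[
M^\rho_\eps(t)-\sum_jg(t_j,x(t_j))\big[B^\rho_\eps(t\wedge t_{j+1})-B^\rho_\eps(t\wedge t_j)\big]
\]
is a stochastic integral. By Lemma \ref{packets}(i), (ii), its integrand has norm at most $C(\eps^{\delta_1}+|\pi|^\gamma)$. By \eqref{use}, it is eventually at most $C|\pi|^\gamma\sqrt\ell$, uniformly on compact sets of rays and bounded families. Let $\eps\to0$ along the given sequence, then let $|\pi|\to0$, and use Lemma \ref{ident}. This proves (i).

For (iii), we may assume that $\rho$ takes values in a compact set. Then $M^\rho_\eps(t)-M^\rho_\eps(t_0)$ is the integral of the predictable integrand $\chi gV^\rho_\eps\mathbf 1_{(t_0,T]}$, as one sees by approximating $\rho$ by finitely valued rays. By Lemmas \ref{packets} and \ref{cont}, this integrand is bounded and Lipschitz in $\log\eps$. Apply Lemma \ref{max} with the single parameter $\log\eps$, where $2^{-n-1}\le\eps\le2^{-n}$, and with $L=\log n$. The Borel--Cantelli lemma and Lemma \ref{ident} finish the proof.
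\end{proof}

\section{Simultaneous Law of the Logarithm: Lower Bound}

We say that a ray $\rho$ is \emph{of type} $\varphi$ if
\[
\varphi\in\KK(\rho)\subset\{z\varphi:z\in\mathbb C,\ |z|\le1\}.
\]
This prescribes all the limit points, for all profiles. In the next statement the map $\rho\mapsto\varphi_\rho$ may depend on the sample path. This is needed for nonlinear equations.

\begin{proposition}\label{LB}
Almost surely, the following holds for every nonempty open $O\subset\Sigma$, every $\alpha<d$, and every continuous map $\rho\mapsto\varphi_\rho$ from $O$ to $L^2([0,T];\mathbb C)$ with $\|\varphi_\rho\|_2^2\le\alpha$:
\[
\dim\{\rho\in O:\rho\text{ is of type }\varphi_\rho\}\ge2(d-\alpha).
\]
\end{proposition}

We will insert the desired rays into the noise and show that its law hardly changes. Fix a profile $\Psi_0$, radial in $z$, with $\|\Psi_0\|_\omega=1$ for all unit vectors $\omega$. Put
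\[
h_\eps^{\rho,\varphi}(t,y)=2\sqrt\ell\ \mathrm{Re}\Big(\frac{\overline{\varphi(t)}}{w_\rho(t)}V^\rho_\eps(t,y;\Psi_0)\Big).
\]
We write $W+h$ for the shifted noise $G\mapsto W(G)+\int_0^T\langle G,h\rangle_\HH dt$. Let $\Sigma_0$ be a closed ball so small that $\xi(t)\cdot\xi'(t)>0$ for all $t$ and any two of its rays.

\begin{lemma}\label{shift}
Let $q>2\|\varphi\|_2^2$, and let $\nu$ be a probability measure on $\Sigma_0$ with $\nu(\BB(\rho,r))\le C_0r^q$ for all $\rho,r$. Let $\rho$ have law $\nu$ and be independent of $W$. Then the total variation distance between the laws of $W+h_\eps^{\rho,\varphi}$ and $W$ tends to $0$ as $\eps\to0$, uniformly over such $\nu$.
\end{lemma}

\begin{proof}
Write $h^\rho=h_\eps^{\rho,\varphi}$. By the Cameron--Martin theorem, the density of the first law with respect to the second is $\int D_\rho\,\nu(d\rho)$, where $D_\rho=\exp(W(h^\rho)-\frac12\|h^\rho\|_T^2)$. By \eqref{unit} and Lemma \ref{packets},
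\[
\|h^\rho\|_T^2=2\ell\,(\|\varphi\|_2^2+o(1)).
\]
Choose $q'$ and $\delta>0$ with $2\|\varphi\|_2^2<q'<q(1-\delta)$, and put $D'_\rho=D_\rho\mathbf 1\{D_\rho\le\eps^{-q'}\}$. Under $D_\rho\,d\P$, the variable $\log D_\rho$ is Gaussian with mean $\frac12\|h^\rho\|_T^2$ and variance $\|h^\rho\|_T^2$. Since $\log\eps^{-q'}=q'\ell/2$, it follows that $\E(D_\rho-D'_\rho)\to0$ uniformly in $\rho$.

We always have $\E D'_\rho D'_{\rho'}\le\eps^{-q'}$. If $\varrho(\rho,\rho')\ge\eps^{1-\delta}$, then Lemmas \ref{cont} and \ref{packets}(iii) give
\[
\E D'_\rho D'_{\rho'}\le\exp\int_0^T\langle h^\rho,h^{\rho'}\rangle_\HH dt=1+o(1).
\]
Hence $\E(\int D'_\rho\,d\nu)^2\le C_0\eps^{q(1-\delta)-q'}+1+o(1)$. So $\int D'_\rho\,d\nu\to1$ in $L^2$, and the density tends to $1$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LB}]
\emph{Step 1: reduction.} Balls have volume comparable to $r^{2d}$. So, for a dense set of $q\in(0,2d)$, the usual Cantor construction gives a compact set $F$ in the interior of $\Sigma_0$ and a probability measure $\mu$ on $F$ with $\mu(\BB(\rho,r))\asymp r^q$ for $\rho\in F$, $r\le1$.

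The group of orientation preserving rigid motions acts on $\Sigma$ by isometries of $\varrho$, transitively on each component. Let $\tau$ be independent of $W$ and Haar distributed on a neighborhood of the identity, so small that $\tau F\subset\Sigma_0$. We will prove that almost surely:
\begin{itemize}
\item[$(*)$] for every continuous map $\rho\mapsto\varphi_\rho$ on $\tau F$ with $\|\varphi_\rho\|_2^2<q/2$, some $\rho\in\tau F$ is of type $\varphi_\rho$.
\end{itemize}
This is enough. Indeed, $F$ is covered by $Cr^{-q}$ balls of radius $r$, so $\tau F$ meets a given ball of radius $r$ with probability at most $Cr^{2d-q}$. Thus a fixed set of dimension less than $2d-q$ is missed by $\tau F$ for almost every $\tau$. By Fubini's theorem, $(*)$ shows that for almost every $W$ the sets in the proposition have dimension at least $2d-q$, whenever $\Sigma_0\subset O$ and $q>2\alpha$. Countably many choices of $\Sigma_0$ and $q$ give the result.

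\emph{Step 2: a tree of shifts.} Fix $\delta>0$ and a countable dense subset of $\{\varphi:\|\varphi\|_2^2<q/2\}$. Take a rooted tree in which every vertex has one child labelled by each element of this subset. Number the vertices $m=0,1,\dots$ so that the parent $p(m)$ of $m$ is less than $m$. Let $\varphi^m$ be the label of $m$.

Put $\eps_0=1/2$, and let $\rho_0$ be the image under $\tau$ of a fixed point of $F$. Inductively, given $\tau,\rho_0,\dots,\rho_{m-1}$, sample $\rho_m$ independently of $W$ from the image measure $\tau\mu$ conditioned on $\BB(\rho_{p(m)},\eps_{m-1}^4)$. This conditional law satisfies the hypothesis of Lemma \ref{shift} with a deterministic constant. We can therefore choose a deterministic $\eps_m<\eps_{m-1}^4$ such that the distance in that lemma, for $\varphi^m$ and $\eps_m$, is at most $\delta2^{-m}$, and
\begin{equation}\label{sep}
\P\big(\varrho(\rho_m,\rho_j)\le\eps_m^{1/2}\text{ for some }j<m\big)\le2^{-m}.
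\end{equation}
Put $h_m=h_{\eps_m}^{\rho_m,\varphi^m}$ and $W^*=W+\sum_{m\ge1}h_m$. By \eqref{loc}, the series converges in $C([0,T];\mathcal X)$, if $\mathcal X$ is taken of sufficiently negative order.

Given $\tau,\rho_0,\dots,\rho_{m-1}$, the shifts $h_1,\dots,h_{m-1}$ are fixed. So adding $h_m$ changes the joint law of $\tau$ and the noise by at most $\delta2^{-m}$. Total variation is lower semicontinuous under convergence in law. Hence the laws of $(\tau,W^*)$ and $(\tau,W)$ are at distance at most $\delta$.

\emph{Step 3: $(\tau,W^*)$ satisfies $(*)$ almost surely.} Let $\Gamma$ be the closure of $\{\rho_m\}$. A point $\rho_j$ with $j>m$ is within Euclidean distance $2\eps_m^4$ of its last ancestor numbered at most $m$. So it is within $\varrho$-distance $C\eps_m^2$ of that ancestor. Thus $\Gamma$ is covered by $m+1$ balls of radius $C\eps_m^2$, and has box dimension zero. It is independent of $W$. By Proposition \ref{UB}(i), (ii), almost surely
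\begin{equation}\label{quiet}
\sup_t|B^\rho_\eps(t;\Psi)|=o(\sqrt\ell)\qquad\text{for all }\rho\in\Gamma,\ \Psi\in\PP .
\end{equation}
Fix a sample for which \eqref{quiet} holds and only finitely many of the events in \eqref{sep} occur.

Given a map as in $(*)$, choose a branch $m_1<m_2<\cdots$ of the tree with $\|\varphi^{m_{j+1}}-\varphi_{\rho_{m_j}}\|_2<1/j$. Then $\rho_{m_j}$ converges to some $\rho\in\Gamma$, and $\varphi^{m_j}\to\varphi_\rho$. For large $m$, we have $\varrho(\rho,\rho_m)\le C\eps_m^2$ if $m$ is on the branch, and $\varrho(\rho,\rho_m)\ge C^{-1}\eps_m^{1/2}$ otherwise.

Replacing $W$ by $W^*$ adds to $B^\rho_\eps(t;\Psi)$ the sum
\begin{equation}\label{sum}
\sum_m\int_0^t\langle V^\rho_\eps(s;\Psi),h_m(s)\rangle_\HH\,ds .
\end{equation}
By Lemma \ref{packets}(iii), the terms with $\eps_m/\eps\notin[1/C,C]$ contribute $o(1)$ in total. For small $\eps$, at most one other index $m$ remains. If it is off the branch, its term is negligible by Lemmas \ref{cont} and \ref{packets}(iii).

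Suppose that it is on the branch. By Lemma \ref{cont}, we may replace $\rho_m$ by $\rho$ in $h_m$, with error $o(1)$. Moreover, $V^\rho_{\eps_m}(\cdot;\Psi_0)=V^\rho_\eps(\cdot;\Phi)$, where $\Phi$ is a normalized dilate of $\Psi_0$. These dilates form a bounded family, and $\|\Phi\|_\omega=1$. By \eqref{unit} and Lemma \ref{packets}(i), (iii), the sum \eqref{sum} equals
\[
\sqrt\ell\,\Big(\langle\Psi,\Phi\rangle_\omega\int_0^tw_\rho\varphi^m\,ds+o(1)\Big).
\]
Together with \eqref{quiet}, this shows that for $W^*$ every element of $\KK(\rho)$ is $z\varphi_\rho$ with $|z|\le1$. The value $z=1$ occurs for $\Psi=\Psi_0$ and $\eps=\eps_{m_j}$. So $\rho$ is of type $\varphi_\rho$.

\emph{Step 4: conclusion.} The pair $(\tau,W^*)$ is a Borel function on a Polish probability space. By Step 3 and Lusin's theorem, the pairs satisfying $(*)$ include a $\sigma$-compact set that carries its law. By Step 2, $(\tau,W)$ lies in this set with probability at least $1-\delta$. Since $\delta$ is arbitrary, $(*)$ holds almost surely.
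\end{proof}

\section{Singularities and Their Propagation}

We call $(t,x,\xi)$ a \emph{singular point} of $u$, and write $(t,x,\xi)\in\mathrm{WF}_{\mathrm{LIL}}(u)$, if
\[
\limsup_{\eps\to0}\frac{|U_\eps(t,x,\xi;\Psi)|}{\sqrt{\log\log(1/\eps)}}=\infty\qquad\text{for some }\Psi\in\PP .
\]
Its \emph{strength} is
\[
S(t,x,\xi)=\sup_{\|\Psi\|_\xi\le1}\ \limsup_{\eps\to0}\frac{|U_\eps(t,x,\xi;\Psi)|}{\sqrt{\log(1/\eps^2)}},
\]
and it is a \emph{fast point} if $S>0$. Fast points are singular. These notions depend only on the direction of $\xi$, and they require no uniformity in a neighborhood of the point. By Proposition \ref{UB}(iii) with $t_0=0$, a fixed ray almost surely contains no singular point.

We first compare the definitions with those used in one dimension. The increments below are two-sided, whereas \cite{LX,CL} take $r\to0+$. At the LIL scale we claim only one implication.

\begin{proposition}\label{one}
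Let $d=1$ and $P=\partial_t^2-\partial_x^2$. Almost surely, for all $0<t<T$, $x\in\R$ and $\xi=\pm1$, the quotient
\[
\Delta(r)=|r|^{\beta/2-1}\,|u(t+r,x-\xi r)-u(t,x)|
\]
has the following properties. The point $(t,x,\xi)$ is fast if and only if $\limsup_{r\to0}\Delta(r)/\sqrt{\log(1/|r|)}>0$. If it is singular, then $\limsup_{r\to0}\Delta(r)/\sqrt{\log\log(1/|r|)}=\infty$.
\end{proposition}

\begin{proof}
By symmetry take $\xi=-1$. Let $Z(r)$ be the integral of $g\dot W+f$ over $\{(s,y):s\le t,\ y+s\text{ between }x+t\text{ and }x+t+r\}$, taken with the sign of $r$. Then $Z'(r)=(\partial_tu+\partial_xu)(t,x+r)$ as distributions. By d'Alembert's formula, $2[u(t+r/2,x+r/2)-u(t,x)]-Z(r)$ is, up to sign, the integral of $g\dot W+f$ over a triangle of size $|r|$.

The indicators of the strip and of the triangle have norms $O(|r|^{1-\beta/2})$ and $O(|r|^{(3-\beta)/2})$. Apply Lemma \ref{max} as in \eqref{use}, with parameters $(t,x,r)$. It follows that, locally uniformly, the triangle contributes $o(|r|^{1-\beta/2})$, and
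\begin{equation}\label{mod}
|Z(r)-Z(r')|\le C|r-r'|^{1-\beta/2}\sqrt{\log(1/|r-r'|)}\qquad\text{for small }|r-r'|.
\end{equation}
So we may work with $Z$ in place of the increments of $u$, and cut it off away from $0$. Put $Z_\eps(r)=\eps^{\beta-2}Z(\eps^2r)$. Integration by parts in \eqref{U} and Lemma \ref{ident} give
\[
U_\eps(t,x,-1;\Psi)=-\int Z_\eps(r)\,\frac d{dr}\big[\Psi(-r,0)\big]\,dr+o(1).
\]
If $Z(r)=O(|r|^{1-\beta/2}\sqrt{\log\log(1/|r|)})$, the right side is $O(\sqrt{\log\log(1/\eps)})$. This proves the last assertion.

By \eqref{mod}, the functions $Z_\eps/\sqrt\ell$ are relatively compact for locally uniform convergence, with a common polynomial bound. Every limit $Z_0$ is real and satisfies $|Z_0(r)|\le C|r|^{1-\beta/2}$. If all limits vanish, then $S=0$. If $S=0$, then the Fourier transform of each $Z_0$ vanishes on an open half-line, and hence off the origin. So $Z_0$ is a polynomial, and the bound forces $Z_0=0$. Finally, all limits vanish exactly when $Z(r)=o(|r|^{1-\beta/2}\sqrt{\log(1/|r|)})$.
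\end{proof}

We now return to the general equation. For a ray $\rho$, define
\[
\lambda_\rho(t)=w_\rho(t)\,g(t,x(t)),\qquad A_\rho(t)=\int_0^t\lambda_\rho^2\,ds,\qquad R_\rho(t)=w_\rho(t)\,S(t,x(t),\xi(t)).
\]
Thus $A_\rho$ measures the noise received along the ray. The lower order terms of $P$ enter these quantities through the positive factor $w_\rho$, and do not affect the rays. For \eqref{NLW} we have $R_\rho=S$, and part (i) below is \eqref{law}. We call $t$ a \emph{fast time} of $\rho$ if $R_\rho(t)>0$.

\begin{theorem}\label{main}
Under Assumption \textup{(A)}, the following statements hold on a single event of probability one. Here $O$ denotes any nonempty open subset of $\Sigma$.
\begin{enumerate}
\item[(i)] For every ray, $R_\rho(0)=0$ and
\[
|R_\rho(t)-R_\rho(s)|^2\le d\,\big(A_\rho(t)-A_\rho(s)\big)\qquad\text{for all }0\le s\le t\le T .
\]
In particular, the fast times of every ray form a relatively open subset of $(0,T]$.
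\item[(ii)] Let $0<\alpha<d$, and suppose that $A_\rho(t)>0$ on $O$. Then
\[
E=\{\rho\in O:R_\rho(t)^2=\alpha A_\rho(t)\}
\]
has Hausdorff dimension $2(d-\alpha)$. In particular, the constant $d$ in \textup{(i)} is optimal.
\item[(iii)] Suppose in addition that $A_\rho(t_1)\ge\eta A_\rho(T)$ on $O$, where $0<t_1\le t$ and $0<\eta<1$. Then every time in $[t_1,T]$ is a fast time of every $\rho\in E$, except for a set of rays of dimension at most $2(d-\alpha/(1-\eta))$. There are no exceptions if this number is negative.
\item[(iv)] Suppose that $g$ does not vanish along the rays in $O$. Let $J\ge0$ be absolutely continuous, with $J(0)=0$ and $\int_0^T(\dot J/\lambda_\rho)^2ds\le\alpha<d$ on $O$. Then
\[
\dim\{\rho\in O:R_\rho=J\text{ on }[0,T]\}\ge2(d-\alpha).
\]
Every relatively open subset of $(0,T]$ is the exact set of fast times for a dense set of rays in $O$.
\end{enumerate}
\end{theorem}

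\begin{proof}
By Propositions \ref{transport} and \ref{UB}(i), for all $\rho$ and $t$,
\begin{equation}\label{rep}
R_\rho(t)=\sup_{\varphi\in\KK(\rho)}\Big|\int_0^t\lambda_\rho\varphi\,ds\Big| .
\end{equation}
Since $e(\rho)\le d$, part (i) follows from the Cauchy--Schwarz inequality.

(ii). By \eqref{rep}, $e\ge\alpha$ on $E$, so $\dim E\le2(d-\alpha)$ by Proposition \ref{UB}(ii). The map
\[
\varphi_\rho=\sqrt{\alpha/A_\rho(t)}\ \lambda_\rho\mathbf 1_{[0,t]}
\]
is continuous on $O$, and $\|\varphi_\rho\|_2^2=\alpha$. By \eqref{rep}, each $\rho\in O$ of type $\varphi_\rho$ belongs to $E$. Proposition \ref{LB} gives the lower bound.

(iii). Let $\rho\in E$, and suppose that $R_\rho(t')=0$ for some $t'\in[t_1,T]$. Let $\varphi\in\KK(\rho)$, and put $I=|\int_0^t\lambda_\rho\varphi|$. By \eqref{rep}, $\int_0^{t'}\lambda_\rho\varphi=0$, so also $I=|\int_t^{t'}\lambda_\rho\varphi|$. If $t'<t$, then
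\[
I^2\le(A_\rho(t)-A_\rho(t'))\|\varphi\|_2^2\le(1-\eta)A_\rho(t)\|\varphi\|_2^2 .
\]
If $t'>t$, then
\[
I^2\le A_\rho(t)\int_0^t|\varphi|^2\qquad\text{and}\qquad I^2\le(\eta^{-1}-1)A_\rho(t)\int_t^{t'}|\varphi|^2,
\]
which together give the same bound. Taking the supremum over $\varphi$ yields $e(\rho)\ge\alpha/(1-\eta)$. Now apply Proposition \ref{UB}(ii).

(iv). Apply Proposition \ref{LB} and \eqref{rep} with $\varphi_\rho=\dot J/\lambda_\rho$. Given a relatively open $G\subset(0,T]$, take for $J$ a small multiple of $\operatorname{dist}(\cdot,[0,T]\setminus G)$. It satisfies the hypothesis in a neighborhood of any given ray of $O$, and it is positive exactly on $G$.
\end{proof}

Part (iv) shows that fast points can appear and disappear on exceptional rays. The last theorem shows that neither happens after time $t_0$ on a ray that is selected at time $t_0$, and that on such a ray the whole of $\mathrm{WF}_{\mathrm{LIL}}(u)$ propagates.

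\begin{theorem}\label{past}
Suppose that \textup{(A)} holds, and let $0<t_0<T$.
\begin{enumerate}
\item[(i)] There is an $\mathscr F_{t_0}$-measurable random ray that is fast at time $t_0$, almost surely on the event that $g$ does not vanish identically on $[0,t_0]\times\R^d$.
\item[(ii)] If $\rho$ is any $\mathscr F_{t_0}$-measurable random ray, then almost surely, for all $t\in[t_0,T]$, we have $R_\rho(t)=R_\rho(t_0)$ and
\[
(t,x(t),\xi(t))\in\mathrm{WF}_{\mathrm{LIL}}(u)\iff(t_0,x(t_0),\xi(t_0))\in\mathrm{WF}_{\mathrm{LIL}}(u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i). On the stated event, $A_\rho(t_0)>0$ on a nonempty open set of rays. By Theorem \ref{main}(ii), some ray is fast at time $t_0$. By Lemma \ref{ident}, countably many profiles suffice to decide whether $R_\rho(t_0)>0$. So the set of pairs (ray, sample point) with this property is $\mathscr B(\Sigma)\otimes\mathscr F_{t_0}$-measurable. Since $\mathscr F_{t_0}$ is complete, the measurable section theorem \cite[p.~18]{De} selects a measurable ray from each nonempty section.

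(ii). By Proposition \ref{UB}(iii), $U^\rho_\eps(t;\Psi)-U^\rho_\eps(t_0;\Psi)=O(\sqrt{\log\log(1/\eps)})$ for all $t\ge t_0$ and all $\Psi$. The map $\Psi\mapsto\Psi^\rho(t)$ is a bijection of $\PP$ and satisfies \eqref{unit}. Both assertions follow.
\end{proof}

\end{document}
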